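\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Attainment of conformal dimension is undecidable]{The attainment problem for conformal dimension is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10, 28A80, 03D35, 31C20}
\keywords{Conformal dimension, attainment problem, Kleiner's conjecture, combinatorial Loewner property, Laakso spaces, halting problem}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\divr}{\operatorname{div}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
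\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[equation]{Convention}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a self-similar space attains its Ahlfors regular conformal dimension. To each Turing machine we associate a combinatorially Loewner Laakso-type fractal space of conformal dimension two, which attains this dimension if and only if the machine halts. These spaces satisfy every hypothesis of the attainment theorem of Anttila, Eriksson-Bique and Rainio except mirror symmetry. It follows that Kleiner's conjecture cannot be turned into an equivalence by adding a condition that an algorithm can check.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The \emph{(Ahlfors regular) conformal dimension} of a metric space, a variant of an invariant of Pansu \cite{Pansu}, is the infimum of the exponents $Q$ for which the space is quasisymmetric to an Ahlfors $Q$-regular one. The \emph{attainment problem} asks when this infimum is a minimum. A minimizing metric often has strong analytic properties. For boundaries of hyperbolic groups with conformal dimension greater than one, Bonk and Kleiner \cite{BK} showed that it is a Loewner metric in the sense of \cite{HK}.

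Kleiner \cite[Conjecture 7.5]{Kleiner} proposed a sufficient condition: an approximately self-similar space with the \emph{combinatorial Loewner property} (CLP) should be quasisymmetric to a Loewner space. Anttila and Eriksson-Bique disproved this, first with Laakso-type spaces \cite{AE1} and later with products of Sierpi\'nski carpets \cite{AE2}. Anttila, Eriksson-Bique and Rainio \cite{AER} then determined which \emph{symmetric} Laakso-type spaces attain their conformal dimension. Their criterion is one convex optimization problem on a finite graph. They asked what must be added to Kleiner's hypotheses in general, and they expected that no equally simple criterion exists.

In this paper, we show that there is no effective criterion of any kind. This is already the case in the class of \cite{AER} once the symmetry assumption is dropped.

\subsection{Main Theorem}

A Laakso-type space is determined by a finite oriented graph, its \emph{generator}. One replaces every edge by a copy of the generator, repeats, and passes to the limit. The generators in \cite[Theorem 1.1]{AER} define iterated graph systems that are \emph{simple}, \emph{doubling}, \emph{non-degenerate} and \emph{symmetric}. We keep the first three conditions, which are recalled in Section \ref{sec:prelim}.

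\begin{theorem}\label{thm:main}
There is an algorithm that converts each Turing machine $M$ into a simple, doubling, non-degenerate iterated graph system whose limit space $X_M$ has the following properties. It is Ahlfors regular, approximately self-similar and $2$-CLP, and $\dim_{\AR}(X_M)=2$. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item The machine $M$ halts when started on the blank tape.
\item The space $X_M$ attains its Ahlfors regular conformal dimension.
\item The space $X_M$ is quasisymmetric to an Ahlfors $Q$-regular $Q$-Loewner space for some $Q>1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:undecidable}
Consider the Laakso-type spaces that are $2$-CLP.
\begin{enumerate}
\item No algorithm decides from the generator whether such a space attains its conformal dimension, or whether it is quasisymmetric to an Ahlfors regular Loewner space.
\item No algorithm, given such a generator, terminates exactly when attainment fails. Thus there is no complete system of finitely verifiable obstructions.
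\item If ZFC is consistent, then one of these spaces does not attain its conformal dimension, and this fact cannot be proved in ZFC.
\end{enumerate}
\end{corollary}

In contrast, for a symmetric generator of conformal dimension two, the criterion of \cite{AER} amounts to solving one system of linear equations over $\mathbb{Q}$.

In \cite{AE1,AER}, attainment fails because of a \emph{removable edge}, on which the optimal density vanishes. Such an edge produces a porous subset of full conformal dimension. This mechanism is absent from our examples.

\begin{theorem}\label{thm:porous}
For every $M$, each closed, uniformly perfect, porous subset $Y\subset X_M$ satisfies $\dim_{\AR}(Y)<2$.
\end{theorem}

Any machine that does not halt therefore gives a counterexample to Kleiner's conjecture which has no such porous subset of full conformal dimension.

\subsection{Harmonic functions and affine maps}

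We work with \emph{balanced} generators (Definition \ref{def:balanced}). Their graph approximations carry electrical networks that are exactly compatible under refinement. There is then a distinguished harmonic function, and we write $\nu(e)$ for its energy in the cell corresponding to an edge $e$. The children of $e$ are denoted by $ea$, where $a$ is an edge of the generator. Under a further condition, called \emph{tameness}, these energies decide attainment.

\begin{theorem}\label{thm:criterion}
The limit space of a balanced and tame generator attains its conformal dimension if and only if
\begin{equation}\label{eq:theta}
\vartheta:=\inf_{e,a}\frac{\nu(ea)}{\nu(e)}>0,
\end{equation}
where $e$ ranges over the edges of all levels, and $0/0$ is read as $0$.
\end{theorem}

The condition says that no edge is removable, even asymptotically. In the symmetric setting of \cite{AER}, the corresponding ratio depends only on $a$, so there are finitely many cases to check. Without symmetry, the harmonic function need not be constant on the ends of a cell, and the deviation is passed on to its children. In our examples this deviation is a point of a square.

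Our main construction, Proposition \ref{prop:realize}, shows that its evolution can be prescribed. Any finite family of rational affine self-maps of the square is realized by a generator. The generator also has one test edge, whose current is a prescribed affine function of the point. We choose the maps so that the two coordinates store two consecutive versions of the computation history of $M$. The current in the test edge never vanishes, but its relative size can be arbitrarily small exactly when the computation is infinite.

\subsection{Kleiner's conjecture and earlier work}

The spaces we use come from \cite{AE1,AER} and originate in the work of Laakso \cite{Laakso}. Exactly compatible networks are the basis of Kigami's theory of harmonic structures \cite{Kigami}.

The idea that energy measures govern attainment is due to Kajino and Murugan \cite{KM} for the conformal walk dimension, and to Murugan and Shimizu \cite{MS} for the conformal dimension. For symmetric Laakso-type spaces it is developed in \cite{AES} and \cite[Section 1.4]{AER}. Theorem \ref{thm:criterion} follows this line. Its necessity part is a singularity argument of the kind used by Kakutani \cite{Kakutani} and Kusuoka \cite{Kusuoka}, and its sufficiency part uses a chain metric as in \cite{Carrasco,AER}.

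The encoding of a computation by pairs of words is the textbook reduction to Post's correspondence problem \cite[Section 5.2]{Sipser}; for the infinite version of that problem see \cite{Ruohonen}. The passage from pairs of words to affine maps was used by Dube \cite{Dube} for iterated function systems, and similar encodings appear for probabilistic automata \cite{BC}. What is new here is the realization of such systems inside a conformal gauge, with exact control of the conformal dimension.

Our results concern a class of spaces. They do not settle the attainment problem for any particular classical example, such as the Menger sponge, and we do not know whether the problem is undecidable for boundaries of hyperbolic groups.

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the definitions and the basic geometry of Laakso-type spaces. Balanced generators are introduced in Section \ref{sec:balanced}. In Section \ref{sec:moduli} we verify the combinatorial Loewner property and estimate the dimension of porous subsets. Theorem \ref{thm:criterion} is proved in Section \ref{sec:attain}. The generators are constructed in Section \ref{sec:construction}, and the remaining theorems are proved in Section \ref{sec:turing}.

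\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. The constant $C$ may depend on the generator and on the metrics involved, but not on levels, edges, points or radii.

\subsection{Conformal dimension}

A metric space is \emph{Ahlfors $Q$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))\asymp r^Q$ for all radii up to its diameter. Metrics $d$ and $d'$ on $X$ are \emph{quasisymmetrically equivalent} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
\frac{d'(x,y)}{d'(x,y')}\le\eta\Big(\frac{d(x,y)}{d(x,y')}\Big)\qquad\text{whenever }x\ne y'.
\]
The conformal dimension $\dim_{\AR}(X)$ is the infimum of those $Q$ for which some quasisymmetrically equivalent metric is $Q$-regular. It is \emph{attained} if the infimum is a minimum.

A set $Y\subset X$ is \emph{porous} if there is $\delta>0$ such that $B(y,r)\setminus Y$ contains a ball of radius $\delta r$ whenever $y\in Y$ and $r\le\diam X$. The space $X$ is \emph{approximately self-similar} if every ball of radius $r\le\diam X$, rescaled by $1/r$, is uniformly bi-Lipschitz to an open subset of $X$. See \cite{Heinonen} for uniform perfectness and other standard notions.

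\subsection{Laakso-type spaces}

Let $I$ be a finite set and $T:=\{-,+\}\times I$. A \emph{generator} is a finite connected oriented graph $G=(V,E)$ without loops, possibly with multiple edges, whose vertex set contains $T$. The endpoints of an edge $a$ are denoted by $a^-$ and $a^+$. The vertices in $T$ are called \emph{terminals}. We require that every terminal has degree one and that no edge joins two terminals. This is the same as a simple, doubling, non-degenerate iterated graph system in \cite[Section 3.1]{AER}.

\begin{convention}
The edge at a terminal $t$ is its \emph{lead} $\ell_t$. We always assume that $\ell_t^-=t$, for terminals of both signs, and that the vertices $\ell_t^+$ are distinct. We call them \emph{hubs}.
\end{convention}

Let $G_0$ be a single oriented edge. To obtain $G_{n+1}$ from $G_n=(V_n,E_n)$, replace each vertex $v$ by the vertices $(v,i)$, $i\in I$. Replace each edge $e$ by a copy of $G$, and identify the terminal $(\pm,i)$ of this copy with $(e^\pm,i)$. Thus $G_1=G$, and $E_n=E^n$ is the set of words of length $n$. The \emph{descendants} of an edge $e$ are the words beginning with $e$, and those of a vertex $v$ are the vertices $(v,i_1,\dots,i_k)$.

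Two edges of the same level are \emph{adjacent} if they have a common endpoint; in particular, every edge is adjacent to itself. A \emph{chain} is a sequence of edges in which consecutive ones are adjacent.

The \emph{limit space} $X$ is the quotient of $E^{\N}$ in which $\omega$ and $\omega'$ are identified if their prefixes $\omega|_n$ and $\omega'|_n$ are adjacent for all $n$. A representative of a point is called an \emph{address}. The \emph{cell} $X_e$ consists of the points with an address beginning with $e$.

Let $v$ be an endpoint of $e$ and let $(i_k)\in I^{\N}$. Exactly one address begins with $e$ and has its successive prefixes incident to $(v,i_1),(v,i_1,i_2),\dots$. The resulting point does not depend on $e$. We denote the set of all these points by $X_v$, so that $X_v\subset X_e$.

Let $L\ge3$ be the graph distance in $G$ between the terminals of sign $-$ and those of sign $+$. We equip $X$ with the intrinsic metric $d$ of \cite[Section 4.2]{AER}, which is built from the constant density $1/L$.

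\begin{lemma}\label{lem:geometry}
The space $X$ is compact. For $n\ge1$ and $e,f\in E_n$ the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} The degrees in $G_n$ are bounded independently of $n$.
\item\label{G2} We have $\diam X_e\le L^{-n}$. If $e$ and $f$ are not adjacent, then $\dist(X_e,X_f)\ge L^{-n}$.
\item\label{G3} If $e\neq f$ are adjacent, then either $e=ga$ and $f=gb$, or $e=ga\ell g'$ and $f=gb\ell'g'$. Here $a\ne b$ are letters, $\ell,\ell'$ are leads, and $g,g'$ are possibly empty words.
\item\label{G4} If $e\ne f$, then $X_e\cap X_f$ is the union of the sets $X_v$ over the common endpoints $v$ of $e$ and $f$.
\item\label{G5} We have $\diam X_e\ge L^{-n-1}$, and $X_e$ contains a ball of radius $L^{-n-1}$ that meets no other cell of level $n$.
\item\label{G6} The cell $X_e$ is arcwise connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactness and connectedness of $X$, and the estimates \ref{G2}, are proved in \cite[Section 4]{AER} without using symmetry; see (DL2) and (DL5) there. The vertex $(v,i)$ has the same degree as $v$, which gives \ref{G1}.

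A vertex shared by edges in different copies of $G$ is a terminal of both copies. So these edges are leads, their parents are adjacent, and they have only their $-$ endpoints in common. Their adjacent children are then two copies of the same lead $\ell_{(-,i)}$. Induction gives \ref{G3} and \ref{G4}.

For \ref{G5}, two different leads are not adjacent, and $G$ has an edge $a$ with no terminal endpoint. Apply \ref{G2} at level $n+1$, with the ball centered in $X_{ea}$.

Finally, each cell is a continuous image of $X$. Hence $X$ is a finite union of arbitrarily small continua, so it is locally connected. This implies \ref{G6}.
\end{proof}

Let $x\ne y$ have addresses $\omega$ and $\omega'$, and let $n(\omega,\omega')$ be the first level at which their prefixes are not adjacent. By \ref{G2},
\begin{equation}\label{eq:visual}
d(x,y)\asymp L^{-n(\omega,\omega')}.
\end{equation}

\begin{lemma}\label{lem:selfsimilar}
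The space $(X,d)$ is Ahlfors regular and approximately self-similar.
\end{lemma}

\begin{proof}
By \ref{G1} and \eqref{eq:visual}, the image of the uniform product measure on $E^{\N}$ is regular with exponent $\log|E|/\log L$.

For self-similarity it suffices to treat small radii. Let $L^{-n-2}<r\le L^{-n-1}$ and $x\in X_e$ with $e\in E_n$. Let $H(e)$ be the oriented graph formed by the edges adjacent to $e$, with $e$ marked. By \ref{G2}, the ball $B(x,r)$ lies in the union of the cells of $H(e)$, and it avoids $X_v$ for every $v\in V_n$ that is not an endpoint of $e$.

There are finitely many isomorphism types of $H(e)$, so $H(e)$ is isomorphic to $H(e')$ for some $e'$ of bounded level. The isomorphism preserves adjacency of descendants. By \eqref{eq:visual} it induces a homeomorphism between the unions of cells that multiplies distances by a factor comparable to $L^n$. By \ref{G4}, the image of $B(x,r)$ avoids all cells outside $H(e')$, so it is open in $X$.
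\end{proof}

\subsection{The combinatorial Loewner property}

For a family $\Gamma$ of curves in $X$, let $\Mod_2(\Gamma,n)$ be the infimum of $\sum_{e\in E_n}\rho(e)^2$ over all $\rho\colon E_n\to[0,\infty)$ such that
\[
\sum_{e\,:\,X_e\cap\gamma\ne\varnothing}\rho(e)\ge1\qquad\text{for all }\gamma\in\Gamma.
\]
We call $X$ \emph{$2$-CLP} if the following hold whenever $L^{-n}<r\le\diam X$.
\begin{enumerate}[label=\textup{(CLP\arabic*)},leftmargin=*]
\item\label{CLP1} For each $A\geq 1$ there are $\delta,A'>0$, depending only on $A$ and $X$, with the following property. If $d(x,y)\le Ar$, then the curves of diameter at most $A'r$ joining $B(x,r)$ to $B(y,r)$ have $\Mod_2(\,\cdot\,,n)\ge\delta$.
\item\label{CLP2} The curves joining $B(x,r)$ to $X\setminus B(x,Ar)$ have $\Mod_2(\,\cdot\,,n)\le\delta_A$, where $\delta_A\to0$ as $A\to\infty$.
\end{enumerate}
By \ref{G2} and \ref{G5}, the cells form an approximation of $X$ in the sense of Bourdon and Kleiner. The two conditions then give their combinatorial Loewner property by \cite[Proposition 2.9]{BourK}; compare \cite[Section 6]{AER}. We use the following known facts.

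\begin{proposition}\label{prop:known}
If $X$ is $2$-CLP, then $\dim_{\AR}(X)=2$ \cite[Lemma 4.2]{EB}, and every quasisymmetrically equivalent $2$-regular metric is $2$-Loewner \cite[\S1.6]{CEB}. Conversely, a $Q$-regular $Q$-Loewner space with $Q>1$ has conformal dimension $Q$ \cite[Corollary 1.7]{Tyson}.
\end{proposition}

\section{Balanced generators}\label{sec:balanced}

\subsection{States and networks}

From now on $I=\{1,2,3\}$. Put
\[
z:=(1,0,-1),\qquad c_{\pm,i}:=5\pm z_i .
\]
A \emph{state} is a vector $p\in\R^T$. Its \emph{mean}, \emph{currents} and \emph{energy} are
\[
m(p):=\frac1{30}\sum_{t}c_tp_t,\qquad j_t(p):=c_t\big(p_t-m(p)\big),\qquad \cE(p):=\sum_t\frac{j_t(p)^2}{c_t}.
\]
Equivalently, $\cE$ is the energy of the complete graph on $T$ with conductances $c_tc_{t'}/30$. In particular,
\begin{equation}\label{eq:osc}
\cE(p)\asymp\osc(p)^2,\qquad\text{where }\osc(p):=\max p-\min p.
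\end{equation}

The \emph{standard state} $s$ is given by $s_{\pm,i}=\pm1$. A state is \emph{flat} if it is a multiple of $s$ plus a constant. Define the linear functionals
\[
\lambda(p):=\tfrac12(p_{+,2}-p_{-,2}),\qquad \xi_\pm(p):=\tfrac12(p_{\pm,1}-p_{\pm,3}).
\]
We call $p$ \emph{tame} if, for some constant $A$,
\begin{equation}\label{eq:tame}
p_{\pm,i}=A\pm\lambda+\xi_\pm z_i\qquad\text{and}\qquad|\xi_\pm|\le|\lambda|/100 .
\end{equation}
In that case $\cE(p)\asymp\lambda(p)^2$. If also $\lambda\neq0$, the \emph{position} of $p$ is the point $(\xi_-/\lambda,\xi_+/\lambda)$ of the square $S:=[-\frac1{100},\frac1{100}]^2$.

Let $H$ be an oriented graph. A \emph{wire} of $H$ is a pair $(v,i)$, where $v$ is a vertex and $i\in I$. A \emph{potential} is a real function $U$ on the wires. It gives each edge $e$ the state $U_e$ defined by $(U_e)_{\pm,i}=U(e^\pm,i)$. Its \emph{divergence} is
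\[
\divr U(v,i):=\sum_{e\,:\,e^-=v}j_{-,i}(U_e)+\sum_{e\,:\,e^+=v}j_{+,i}(U_e).
\]
For any two potentials we have Green's identity
\begin{equation}\label{eq:green}
\sum_{(v,i)}U'(v,i)\divr U(v,i)=\sum_e\sum_tj_t(U_e)\,(U'_e)_t .
\end{equation}
The right-hand side is the symmetric bilinear form of the total energy $\sum_e\cE(U_e)$.

If $H$ is connected, this is an ordinary connected electrical network on the wires. In particular, each state $p$ has a unique \emph{harmonic extension} $U^p$ to $G$. It equals $p_t$ on the three wires of each terminal $t$, and has zero divergence at all other wires. It takes values in $[\min p,\max p]$.

\begin{definition}\label{def:balanced}
A generator is \emph{balanced} if, for every state $p$ and every $t\in T$, the extension $U^p$ is constant on the three wires of the hub $\ell_t^+$, with value
\[
q_t(p):=p_t-\tfrac2{15}\,j_t(p).
\]
\end{definition}

For a balanced generator, the state of every lead is flat, and direct substitution gives
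\begin{equation}\label{eq:lead}
\divr U^p(t,i)=\frac{c_{-,i}}{15}\,j_t(p),\qquad \cE(U^p_{\ell_t})=\frac2{15}\,j_t(p)^2 .
\end{equation}
Since $\sum_ic_{-,i}=15$, Green's identity yields
\begin{equation}\label{eq:energy}
\sum_{a\in E}\cE(U^p_a)=\sum_tp_t\,j_t(p)=\cE(p).
\end{equation}

\subsection{Refinement}

For the rest of this section and in the next two, $G$ is balanced. Let $U$ be a potential on a subgraph $H$ of $G_n$. Its \emph{refinement} is the potential $U'$ on the next-level graph of $H$ that equals $U^{U_e}$ on the copy of $G$ replacing $e$. This is consistent, because every copy assigns the value $U(v,i)$ to all wires of the new vertex $(v,i)$.

By \eqref{eq:energy}, refinement preserves the energy of each edge. The divergence of $U'$ vanishes at the non-terminal vertices of each copy. At the other vertices, \eqref{eq:lead} gives
\begin{equation}\label{eq:refine}
\divr U'\big((v,i),i'\big)=\frac{c_{-,i'}}{15}\,\divr U(v,i).
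\end{equation}
We write $U_f$ for the state of a descendant $f$ under iterated refinement.

\begin{lemma}\label{lem:flow}
Let $v_0\neq v_1$ be vertices of $H$. Suppose that $\divr U$ is supported on the wires of $v_0$ and $v_1$, and that its sum over the wires of $v_1$ is $1$. Let $F$ be a function on the vertices of an iterated refinement $H'$ of $H$, equal to $0$ on the descendants of $v_0$ and to $1$ on those of $v_1$. Then
\[
1\le\sqrt{15}\sum_{f\text{ edge of }H'}|F(f^+)-F(f^-)|\;\cE(U_f)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} on $H'$ with $U'(v,i)=F(v)$. By \eqref{eq:refine}, the left-hand side equals $1$. The currents of a state sum to zero, so the right-hand side equals
\[
\sum_f\big(F(f^+)-F(f^-)\big)\sum_ij_{+,i}(U_f).
\]
By the Cauchy--Schwarz inequality, $|\sum_ij_{+,i}(U_f)|\le(15\,\cE(U_f))^{1/2}$.
\end{proof}

Now give the single edge of $G_0$ the state $s$ and refine. Let $p_e$ be the resulting state of a word $e$, and put
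\[
\nu(e):=\cE(p_e).
\]
We call the generator \emph{tame} if every $p_e$ is tame. By \eqref{eq:energy}, we have $\nu(e)=\sum_a\nu(ea)$. Leads have flat states, so for every lead $\ell$ and all words $e,g$,
\begin{equation}\label{eq:reset}
\nu(e\ell g)=\nu(e\ell)\,\nu(g)/\nu(\varnothing).
\end{equation}

\section{Moduli and conformal dimension}\label{sec:moduli}

\subsection{Cutoff functions}

For $e,f\in E_k$, let $D(e,f)$ be the least number of steps in a chain from $e$ to $f$. Fix $e\in E_k$ with $k\geq 1$. Let $U$ equal $1$ on the wires of all endpoints of edges $f$ with $D(e,f)\le1$, and $0$ on all other wires. For $n\ge k$ and $g\in E_n$, put
\[
\rho_{e,n}(g):=\osc(U_g).
\]

\begin{lemma}\label{lem:cutoff}
The function $\rho_{e,n}$ is supported on descendants of edges with $D(e,\cdot)=2$, and $\sum_g\rho_{e,n}(g)^2\lesssim1$. Its sum is at least $1$ over any chain in $G_n$ from a descendant of an edge with $D(e,\cdot)\le1$ to a descendant of an edge with $D(e,\cdot)\ge3$.
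\end{lemma}

\begin{proof}
The state $U_f$ is identically $1$ if $D(e,f)\le1$, and identically $0$ if $D(e,f)\ge3$. The total energy is bounded by \ref{G1} and is preserved under refinement, so \eqref{eq:osc} gives the bound on the sum of squares. The last claim holds because adjacent edges share a wire.
\end{proof}

\begin{proposition}\label{prop:CLP}
The limit space of a balanced generator is $2$-CLP.
\end{proposition}

\begin{proof}
We begin with \ref{CLP2}. We may assume that $Ar\le\diam X$, since otherwise there are no curves. Consider the even levels $k\ge2$ with $r\le L^{-k}<Ar/3$. Their number $J$ tends to infinity with $A$, uniformly in $r$, and each is less than $n$. For each such $k$, choose $e_k\in E_k$ with $x\in X_{e_k}$.

The cells that meet a curve form a connected set with respect to adjacency. So by \ref{G2} and Lemma \ref{lem:cutoff}, each $\rho_{e_k,n}$ is admissible. It is supported on cells whose points have distance between $L^{-k}$ and $3L^{-k}$ from $x$. These supports are disjoint, so the average of the $J$ functions has sum of squares $\lesssim1/J$.

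For \ref{CLP1}, let $k\ge1$ be minimal with $L^{-k}<r$, so that $k\le n$. Choose $e,f\in E_k$ with $x\in X_e$ and $y\in X_f$. Then $X_e\subset B(x,r)$ and $X_f\subset B(y,r)$. By \ref{G2}, the edges $e$ and $f$ have adjacent ancestors a bounded number of levels above, with the bound depending on $A$. Let $H\subset G_k$ consist of the descendants of these two ancestors. It is connected and has boundedly many edges, and the union of its cells has diameter at most $A'r$.

Choose distinct endpoints $v_0$ of $e$ and $v_1$ of $f$. Let $U$ be a potential on $H$ with divergence $1$ at $(v_1,1)$, divergence $-1$ at $(v_0,1)$, and divergence $0$ elsewhere. There are finitely many possibilities for $H$, so the energy of $U$ is bounded in terms of $A$.

Let $\rho$ be admissible, and let $\rho'(g)$ be the sum of $\rho$ over the edges adjacent to $g$. Let $H'$ be the refinement of $H$ to level $n$. By \ref{G6}, the cells of a path in $H'$ from a descendant of $v_0$ to a descendant of $v_1$ contain a curve of our family. Hence every such path has $\rho'$-length at least $1$.

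Let $F$ be the $\rho'$-distance in $H'$ from the descendants of $v_0$, truncated at $1$. Lemma \ref{lem:flow} and the Cauchy--Schwarz inequality bound $\sum\rho'(g)^2$ from below in terms of $A$. By \ref{G1}, the same is true of $\sum\rho(g)^2$.
\end{proof}

\subsection{Porous subsets}

Carrasco Piaggio \cite{Carrasco} proved that the conformal dimension of a compact, doubling, uniformly perfect space is the critical exponent for the combinatorial moduli of its annuli. Explicitly, the dimension is at most $Q$ if the $Q$-modulus of the chains of small balls crossing $B(y,2r)\setminus B(y,r)$ tends to zero, uniformly in $y$ and $r$, as the ratio of their radius to $r$ tends to zero. We use this in the following form.

\begin{lemma}\label{lem:carrasco}
Let $Y\subset X$ be closed and uniformly perfect, and let $Q>1$. Suppose that
\[
\sup_{k\geq 1,\;e\in E_k}\ \sum_{g\in E_{k+l}\,:\,X_g\cap Y\ne\varnothing}\rho_{e,k+l}(g)^Q\longrightarrow0\qquad\text{as }l\to\infty .
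\]
Then $\dim_{\AR}(Y)\le Q$.
\end{lemma}

\begin{proof}
Given an annulus in $Y$ of radius $r$, choose $k$ so that $L^{-k}$ is a small fixed multiple of $r$. Cover the outer ball by boundedly many cells $X_e$ of level $k$. Given a much finer net in $Y$, choose $l$ so that $L^{-k-l}$ is a large fixed multiple of its spacing. Assign to each net point a cell of level $k+l$ containing it.

Each cell is assigned to boundedly many points. By \ref{G2}, a chain of balls crossing the annulus becomes a chain of edges whose cells meet $Y$. For one of the chosen $e$, this chain is as in Lemma \ref{lem:cutoff}. Hence the sum of the corresponding functions $\rho_{e,k+l}$ defines an admissible weight, and its $Q$-mass tends to zero uniformly.
\end{proof}

\begin{proposition}\label{prop:porous}
Suppose that $\nu(e)>0$ for every word $e$. Then $\dim_{\AR}(Y)<2$ for every closed, uniformly perfect, porous set $Y\subset X$.
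\end{proposition}

\begin{proof}
By porosity and \ref{G5}, there is $k_0$ such that every edge has a descendant, $k_0$ levels below it, whose cell is disjoint from $Y$. Put
\[
\kappa:=\min_{g\in E_{k_0}}\nu(g)/\nu(\varnothing)>0 .
\]

Consider an edge with an arbitrary state $p$. Since $c_t\ge4$, \eqref{eq:lead} shows that its leads together receive at least half of $\cE(p)$. Each lead has a flat state. It therefore passes at least the fraction $\kappa$ of its energy to a descendant, $k_0$ levels below, whose cell is disjoint from $Y$. Consequently, the energy carried by the cells that meet $Y$ decreases by the factor $1-\kappa/2$ in every $k_0+1$ levels.

It follows that, for some $\theta<1$, the sum in Lemma \ref{lem:carrasco} with exponent $2$ is $\lesssim\theta^l$. This sum has $\lesssim|E|^l$ non-zero terms. By H\"older's inequality, the sum with exponent $Q<2$ is
\[
\lesssim\big(\theta^{Q/2}|E|^{1-Q/2}\big)^l .
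\]
This tends to zero when $Q$ is close to $2$.
\end{proof}

\section{Characterization of attainment}\label{sec:attain}

By Propositions \ref{prop:known} and \ref{prop:CLP}, we have $\dim_{\AR}(X)=2$. Recall the number $\vartheta$ from \eqref{eq:theta}.

\subsection{Necessity}

\begin{proposition}\label{prop:necessary}
If $d$ is quasisymmetrically equivalent to a $2$-regular metric $d'$, then $\vartheta>0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the regular measure of $d'$. Order the words of each level lexicographically, and put
\[
\mu(e):=\mu\Big(X_e\setminus\bigcup_{f<e}X_f\Big).
\]
Then $\mu(e)=\sum_a\mu(ea)$. By \ref{G2}, \ref{G5} and quasisymmetry, $X_e$ contains a $d'$-ball of radius comparable to $\diam_{d'}X_e$ that meets no other cell of the same level. For the same reason, $\diam_{d'}X_{ea}\asymp\diam_{d'}X_e$. Hence there is $c_0\in(0,1)$ such that, for all $e$ and $a$,
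\begin{equation}\label{eq:elliptic}
\mu(e)\asymp(\diam_{d'}X_e)^2\qquad\text{and}\qquad\mu(ea)\ge c_0\,\mu(e).
\end{equation}

Let $X_-$ and $X_+$ be the disjoint compact sets $X_v$ associated with the two vertices of $G_0$. Apply Lemma \ref{lem:flow} on $G_0$ to the potential $s/15$ and the function
\[
F(v):=\min\Big\{1,\ \frac{\dist_{d'}(X_v,X_-)}{\dist_{d'}(X_+,X_-)}\Big\}.
\]
Since $|F(e^+)-F(e^-)|\lesssim\diam_{d'}X_e$, we obtain
\begin{equation}\label{eq:affinity}
\mathcal{A}_n:=\sum_{e\in E_n}\sqrt{\nu(e)\mu(e)}\gtrsim1\qquad\text{for all }n.
\end{equation}

Suppose that $\vartheta=0$. Then there are $e$ and $a$ with $\nu(ea)\le\frac{c_0}2\nu(e)$. Fix a lead $\ell$, and let $k$ be the length of the word $g_0:=\ell ea$. For a word $f$ with $\nu(f)>0$, consider the probability vectors on $E^k$ given by
\[
P(g):=\nu(fg)/\nu(f)\qquad\text{and}\qquad P'(g):=\mu(fg)/\mu(f).
\]
Let $Z\subset E^k$ be the set of words beginning with $\ell e$. By \eqref{eq:reset} and \eqref{eq:elliptic},
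\[
P(g_0)\le\tfrac{c_0}2P(Z),\qquad P'(g_0)\ge c_0P'(Z),\qquad P'(Z)\ge c_0^k .
\]
Writing $\delta:=\sum_g|P(g)-P'(g)|$, we get
\[
c_0P'(Z)\le P(g_0)+\delta\le\tfrac{c_0}2P'(Z)+2\delta .
\]
Thus $\delta\ge c_0^{k+1}/4$. By the Cauchy--Schwarz inequality,
\[
\sum_g\sqrt{P(g)P'(g)}\le1-\delta^2/8\le1-c_0^{2k+2}/128 .
\]
This bound does not depend on $f$. Multiply it by $\sqrt{\nu(f)\mu(f)}$ and sum over $f\in E_n$ to obtain
\[
\mathcal{A}_{n+k}\le(1-c_0^{2k+2}/128)\,\mathcal{A}_n\qquad\text{for all }n.
\]
This contradicts \eqref{eq:affinity}.
\end{proof}

\subsection{Construction of the attaining metric}

In this subsection $G$ is tame and $\vartheta>0$. Put $w(e):=\nu(e)^{1/2}$. Every edge has at least two children, so
\begin{equation}\label{eq:child}
\vartheta^{1/2}w(e)\le w(ea)\le(1-\vartheta)^{1/2}w(e).
\end{equation}
By \ref{G3}, \eqref{eq:reset} and \eqref{eq:child},
\begin{equation}\label{eq:neighbor}
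w(e)\asymp w(f)\qquad\text{whenever }e\text{ and }f\text{ are adjacent}.
\end{equation}
Define
\[
d_w(x,y):=\inf\sum_{k=1}^Kw(f_k).
\]
The infimum is over all finite sequences of words, of arbitrary lengths, such that $x\in X_{f_1}$, $y\in X_{f_K}$ and consecutive cells intersect. This function is symmetric, vanishes on the diagonal, and satisfies the triangle inequality.

\begin{lemma}\label{lem:metric}
If $x\ne y$ have addresses $\omega,\omega'$ and $n=n(\omega,\omega')$, then $d_w(x,y)\asymp w(\omega|_n)$.
\end{lemma}

\begin{proof}
The prefixes of length $n-1$ are adjacent. So the upper bound follows from \eqref{eq:child} and \eqref{eq:neighbor}.

For the lower bound, consider the intervals $[\min p_e,\max p_e]$. They are nested along an address, their lengths are comparable to $w(e)$, and they intersect for adjacent edges. Hence they define a function $h\colon X\to\R$ with $\osc_{X_e}h\lesssim w(e)$.

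Refinement keeps the value of a wire on all its descendants. So on $X_{g^\pm}$ the function $h$ takes only the values $(p_g)_{\pm,i}$. Let $A_g$ be the constant in \eqref{eq:tame} for $p_g$, and put
\[
h_g:=(h-A_g)/\lambda(p_g).
\]
By tameness, $h_g$ is within $1/100$ of $\pm1$ on $X_{g^\pm}$. Moreover, $|\lambda(p_g)|\asymp w(g)$.

Let $e=\omega|_n$. Define $\psi\colon X\to[0,1]$ on each cell $X_g$ of level $n$ as follows.
\begin{itemize}
\item If both endpoints of $g$ are endpoints of $e$, let $\psi=0$.
\item If neither is, let $\psi=1$.
\item If only $g^-$ is, let $\psi$ be $\frac12+h_g$ truncated to $[0,1]$.
\item If only $g^+$ is, let $\psi$ be $\frac12-h_g$ truncated to $[0,1]$.
\end{itemize}
In all cases $\psi=0$ on $X_v$ if $v$ is an endpoint of $e$, and $\psi=1$ on $X_v$ for every other $v\in V_n$. So $\psi$ is well defined by \ref{G4}. Also $\psi(x)=0$ and $\psi(y)=1$.

We claim that $\osc_{X_f}\psi\lesssim w(f)/w(e)$ for every word $f$. If $f$ has level at least $n$, this follows from the bound for $h$ and \eqref{eq:neighbor}. If $f$ has smaller level and $\psi$ is not constant on $X_f$, then $f$ has a descendant adjacent to $e$. In that case $w(f)\gtrsim w(e)$, and the claim follows since $\osc\psi\le1$.

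Summing the claim over a sequence in the definition of $d_w$ gives $d_w(x,y)\gtrsim w(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Necessity is Proposition \ref{prop:necessary}. Suppose that $\vartheta>0$. By Lemma \ref{lem:metric}, $d_w$ is a metric.

Let $y,y'\neq x$. Using the same address $\omega$ of $x$, let $n$ and $n'$ be the levels at which they separate from $x$. By Lemma \ref{lem:metric} and \eqref{eq:child},
\[
\frac{d_w(x,y)}{d_w(x,y')}\lesssim\max\big\{\vartheta^{(n-n')/2},(1-\vartheta)^{(n-n')/2}\big\}.
\]
By \eqref{eq:visual}, we have $d(x,y)/d(x,y')\asymp L^{n'-n}$. Hence $d_w$ and $d$ are quasisymmetrically equivalent.

The additive function $\nu$ defines a Borel measure on $E^{\N}$, which we push forward to $X$. Consider a $d_w$-ball of radius $r\le\diam_{d_w}X$ centered at $x$. By \eqref{eq:child}, it contains a cell $X_{\omega|_k}$ with $w(\omega|_k)\asymp r$. By Lemma \ref{lem:metric}, there is also a level $l$ with $w(\omega|_l)\asymp r$ such that every address of every point of the ball has its prefix of length $l$ adjacent to $\omega|_l$.

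By \ref{G1} and \eqref{eq:neighbor}, the measure of the ball is therefore comparable to $r^2$. Thus $d_w$ is $2$-regular, and the conformal dimension is attained.
\end{proof}

\section{Construction of generators}\label{sec:construction}

We now show that the positions of the states can be made to follow any rational affine system.

\begin{proposition}\label{prop:realize}
Let $\Phi_r\colon S\to S$, $r\in R$, be finitely many affine maps, and let $\tau\colon S\to\R$ be an affine function, all with rational coefficients. Let $\iota\in(0,\frac1{100}]$ be rational.

One can compute a balanced generator with distinguished edges $a_r$, $r\in R$, and $a_*$, for which there are constants $\kappa,\kappa_*>0$ with the following property. Whenever $p$ is a tame state with $\lambda(p)=1$ and position $x$:
\begin{enumerate}
\item the state $U^p_{a_r}$ is tame with position $\Phi_r(x)$;
\item the state $U^p_{a_*}$ is flat with $\lambda(U^p_{a_*})=\kappa_*\tau(x)$;
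\item for every other edge $a$, the state $U^p_a$ is tame with position in $[-\iota,\iota]^2$;
\item for every $a\ne a_*$, we have $|\lambda(U^p_a)|\ge\kappa$.
\end{enumerate}
\end{proposition}

In the proof, we first prescribe the potential and then choose conductances that make it harmonic. We begin with the basic building block.

\subsection{Resistors}

A vertex $v$ is \emph{plain of sign} $\pm$ if $v=a^\pm$ for every edge $a$ at $v$. Suppose that a potential $U$ has the same value $A$ on the three wires of such a vertex. Then
\[
\divr U(v,i)=c_{\pm,i}\sum_{a\ni v}\big(A-m(U_a)\big).
\]
We call $15(A-m(U_a))$ the \emph{current from $v$ into $a$}. The divergence vanishes on all three wires exactly when these currents sum to zero. This remains true when $U$ is not constant at the other ends of the edges.

If $U$ has a constant value $A'$ at the other end of $a$, the current is $\frac{15}2(A-A')$. So between plain vertices with constant values, an edge acts as an ordinary conductance $15/2$.

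For each rational $\gamma>0$ and each choice of signs for two plain vertices, we can join them by a \emph{resistor} of conductance $\gamma$.
\begin{itemize}
\item If the signs agree, use $k$ parallel paths of even length $l$ with alternating orientations, where $15k/(2l)=\gamma$.
\item If the signs differ, take $k$ parallel edges with $15k/2>\gamma$. Put them in series with a resistor of the first kind whose conductance is $(1/\gamma-2/(15k))^{-1}$.
\end{itemize}
All interior vertices of a resistor are plain. Given constant values $A$ and $A'$ at its ends, Ohm's law extends them to a potential that is constant at each interior vertex and has zero divergence there. Every edge of the resistor is then flat, and its value of $\lambda$ is a fixed non-zero multiple of $A-A'$.

\subsection{Proof of Proposition \ref{prop:realize}}

Let $N$ be a large integer. We prescribe the values of a potential $U$ as rational linear functions of an arbitrary state $p\in\R^T$. We write $m$, $\lambda$, $\xi_\pm$ and $q_t$ for the corresponding functions of $p$.

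The symbol $O(N^{-k})$ denotes either a number or a linear function of $p$ vanishing on constants, whose size or norm is at most $CN^{-k}$. Here $C$ depends only on the given data. Write $\Phi_r=(\Phi_r^-,\Phi_r^+)$, and homogenize the data to obtain the linear functions
\[
\xi_r^\pm:=\lambda\,\Phi_r^\pm(\xi_-/\lambda,\xi_+/\lambda),\qquad\hat\tau:=\lambda\,\tau(\xi_-/\lambda,\xi_+/\lambda).
\]

\subsubsection*{Step 1: Leads}
Start with the six leads. Give the terminal $t$ the value $p_t$ and its hub the value $q_t$. The hubs will be plain of sign $+$.

Put $c'_t:=c_t/(1-2c_t/15)>0$ and $c':=\sum_tc'_t$. Then
\begin{equation}\label{eq:hub}
q_t-m=\Big(1-\frac{2c_t}{15}\Big)(p_t-m),\qquad j_t(p)=c_t'(q_t-m),\qquad m=\sum_t\frac{c'_t}{c'}\,q_t .
\end{equation}
In particular, $p\mapsto q=(q_t)$ is a rational linear bijection that fixes the constant vectors.

\subsubsection*{Step 2: The edges $a_r$}
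For each $r\in R$, add an edge $a_r$ with two new endpoints, and prescribe
\[
U(a_r^\pm,i):=m+N^{-3}\big(\pm\lambda+\xi_r^\pm z_i\big).
\]
Let $v$ be either endpoint, and write $U(v,i)=A+Bz_i$. Attach five further edges to $v$, called \emph{couplers}, each with a new second endpoint, called a \emph{driver}. Orient them so that $v$ is the $-$ endpoint of exactly three edges and the $+$ endpoint of exactly three edges, counting $a_r$.

Let $M_\pm$ be the average of $m(U_a)$ over the three edges with $a^\pm=v$. Then
\[
\divr U(v,i)=3(5-z_i)(A+Bz_i-M_-)+3(5+z_i)(A+Bz_i-M_+).
\]
This vanishes for all $i$ provided that
\begin{equation}\label{eq:mixed}
M_\pm=A\pm5B .
\end{equation}

Give each driver a constant value $A'$. The mean of its coupler $a$ is then $\frac12(A+A')\pm\frac1{15}B$ when $v=a^\pm$. So the means of the couplers can be prescribed freely. With $M_\pm$ as in \eqref{eq:mixed}, we choose them as follows.
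\begin{itemize}
\item If the triple of sign $\pm$ consists of three couplers, their means are
\[
M_\pm+\theta N^{-2}\lambda,\qquad\theta=1,\,1,\,-2.
\]
\item If it consists of $a_r$ and two couplers, the means of these couplers are
\[
\tfrac12\big(3M_\pm-m(U_{a_r})\big)+\theta N^{-2}\lambda,\qquad\theta=1,\,-1.
\]
\end{itemize}
Both triples have the required average, so the divergence vanishes at $v$. Furthermore,
\begin{equation}\label{eq:driver}
A=m+O(N^{-3}),\qquad B=O(N^{-3}),\qquad A'=m+2\theta N^{-2}\lambda+O(N^{-3}).
\end{equation}

\subsubsection*{Step 3: The test edge}
Add an edge $a_*$ with two new endpoints, which we also call drivers. Give $a_*^-$ the constant value $m$, and give $a_*^+$ the constant value $m+2N^{-3}\hat\tau$.

\subsubsection*{Step 4: Balancing the drivers}
So far, each driver $v$ lies on exactly one edge. It has a constant value $A_v=m+O(N^{-2})$, and it sends a current $F_v=O(N^{-2})$ into that edge. In the coordinates $q$, write
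\[
A_v=\sum_t\alpha_tq_t\qquad\text{and}\qquad F_v=\sum_tf_tq_t .
\]
Then $\sum_t\alpha_t=1$ and $\sum_tf_t=0$. By \eqref{eq:hub}, we have $\alpha_t=c'_t/c'+O(N^{-2})$, and $f_t=O(N^{-2})$. So for large $N$ the rational numbers
\[
\gamma_{v,t}:=\alpha_t/N+f_t
\]
are positive.

Join $v$ to the hub of each terminal $t$ by a resistor of conductance $\gamma_{v,t}$, with signs chosen so that $v$ and the hub stay plain. The total current from $v$ into these six resistors is
\[
\sum_t\gamma_{v,t}(A_v-q_t)=\frac{A_v}N-\frac{A_v}N-F_v=-F_v .
\]
Hence the divergence vanishes at $v$.

\subsubsection*{Step 5: Balancing the hubs}
Consider the graph built in Steps 2--4. The current from the hub of $t$ into this graph is
\[
(\Lambda q)_t:=\sum_v\gamma_{v,t}(q_t-A_v).
\]
The rational matrix $\Lambda$ annihilates constants and has entries $O(N^{-1})$. On this graph, $U$ has zero divergence away from the hubs for every $q$. So $\Lambda$ is symmetric by \eqref{eq:green}.

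For each pair of distinct terminals $t,t'$, join their hubs by a resistor of conductance
\[
\gamma_{t,t'}:=c'_tc'_{t'}/c'+\Lambda_{t,t'},
\]
which is positive for large $N$. By \eqref{eq:hub}, the current from the hub of $t$ into all edges other than its lead is now
\[
(\Lambda q)_t+\sum_{t'\ne t}\gamma_{t,t'}(q_t-q_{t'})=c'_t(q_t-m)=j_t(p).
\]
The current from the hub into the lead is $\frac{15}2(q_t-p_t)=-j_t(p)$. So the divergence vanishes at the hubs as well.

This completes the graph $G$. It is connected, its terminals have degree one, and no edge joins two terminals. The prescribed potential has zero divergence at every non-terminal wire. By uniqueness it equals $U^p$, and therefore $G$ is balanced.

\subsubsection*{Step 6: The states of the edges}
Let $p$ be tame with $\lambda=1$ and position $x$. Claims (1) and (2) hold by construction, with $\lambda(U^p_{a_r})=\kappa_*=N^{-3}$.

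By \eqref{eq:driver}, the state of a coupler has the form \eqref{eq:tame}, where its own value of $|\lambda|$ is $|\theta|N^{-2}+O(N^{-3})$ and its own values of $\xi_\pm$ are $O(N^{-3})$. For large $N$, it is therefore tame, has $|\lambda|\ge N^{-2}/2$, and has position in $[-\iota,\iota]^2$.

The remaining edges are leads or belong to resistors, so they are flat. It remains to bound their potential drops from below. We have $|p_t-m-s_t|<1/80$. By \eqref{eq:hub}, the six numbers $q_t-m$ are within $1/100$ of
\[
-\tfrac7{15},\ -\tfrac5{15},\ -\tfrac3{15},\ \tfrac3{15},\ \tfrac5{15},\ \tfrac7{15},
\]
respectively. Thus $|p_t-q_t|\ge1/10$, and $|q_t-q_{t'}|\ge1/10$ for $t\ne t'$. For large $N$ we also have $|q_t-A_v|\ge1/10$ for every driver $v$. This proves (3) and (4).

Finally, the requirements on $N$ are finitely many inequalities between rational numbers or between rational affine functions on $S$. The latter can be checked at the corners of $S$. They all hold for large $N$, so a suitable $N$ is found by a terminating search. \qed

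\section{Undecidability}\label{sec:turing}

\subsection{Computations and words}

Let $M$ be a deterministic Turing machine with a one-way infinite tape, blank symbol $\sqcup$ and initial state $\mathsf{q}_0$. It \emph{halts} when it has no move. This includes an instruction to move left from the first square.

A configuration is a word $u\,\mathsf{q}\,a\,u'$, where $\mathsf q$ is the state and $a$ is the scanned symbol. Put $K_0:=\mathsf{q}_0\sqcup$. As long as the machine can move, let $K_{n+1}$ be the successor of $K_n$ with one blank appended.

Let $\#$ be a new symbol. Let $R$ be the following finite set of pairs $r=(\sigma(r),\sigma'(r))$, in which $a,b,c$ denote tape symbols:
\begin{itemize}
\item the pair $(\#,\,\sqcup\#)$, and the pair $(a,\,a)$ for each $a$;
\item the pair $(\mathsf{q}a,\,b\mathsf{q}')$, if $M$ in state $\mathsf q$ reading $a$ writes $b$, enters state $\mathsf q'$ and moves right;
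\item the pair $(c\mathsf{q}a,\,\mathsf{q}'cb)$ for each $c$, if it instead moves left.
\end{itemize}
Extend $\sigma$ and $\sigma'$ to finite words $\mathbf r$ over $R$ by concatenation. The words $\sigma(\mathbf r)$ and $K_0\#\sigma'(\mathbf r)$ are always different, since the second contains one more symbol $\#$ than the first. Let $k(\mathbf r)$ be the length of their longest common prefix.

\begin{lemma}\label{lem:post}
The function $k(\mathbf r)$ is bounded if and only if $M$ halts.
\end{lemma}

\begin{proof}
In any factorization of $K_n\#$ into words $\sigma(r)$, the factor containing the state symbol is dictated by the instruction of $M$. All other factors are single symbols. So a factorization $K_n\#=\sigma(\mathbf r_n)$ exists exactly when $M$ can move from $K_n$. It is then unique, and $\sigma'(\mathbf r_n)=K_{n+1}\#$.

If $M$ runs forever, then $\sigma(\mathbf r_0\cdots\mathbf r_n)=K_0\#\cdots K_n\#$ is a prefix of $K_0\#\sigma'(\mathbf r_0\cdots\mathbf r_n)$. Hence $k$ is unbounded.

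Suppose that $M$ halts at $K_l$, and let $\mathbf r$ be arbitrary. The symbol $\#$ occurs in $\sigma(\mathbf r)$ only as a whole factor. By induction on $n$, if the common prefix contains at least $n$ symbols $\#$, then $\mathbf r$ begins with $\mathbf r_0\cdots\mathbf r_{n-1}$. In that case $K_0\#\sigma'(\mathbf r)$ begins with $K_0\#\cdots K_n\#$.

Since $\mathbf r_l$ does not exist, the common prefix contains at most $l$ symbols $\#$. It is therefore a proper prefix of $K_0\#\cdots K_l\#$, and $k$ is bounded.
\end{proof}

\subsection{Words and affine maps}

Identify the symbols used above with the even integers $2,4,\dots,2n_0$, and let $\beta:=4n_0+1$. For a word $W=d_1\cdots d_k$, define
\[
[W](y):=\sum_{j=1}^kd_j\beta^{-j}+\beta^{-k}y .
\]
Then $[WW']=[W]\circ[W']$, and $[W]$ maps $[-\frac12,\frac12]$ into itself.

Suppose that $W\ne W'$ have a longest common prefix of length $k$, and that $|y|,|y'|\le1/(2\beta)$. Then
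\begin{equation}\label{eq:digits}
\beta^{-k-1}\le\big|[W](y)-[W'](y')\big|\le\beta^{-k}.
\end{equation}
Indeed, removing the common prefix reduces the claim to $k=0$. Each of the two values then lies in $[-\frac12,\frac12]$ and has the form $(d+y'')/\beta$ with $|y''|\le\frac12$. Here $d$ is the first digit of the word, or $0$ if the word is empty. The two values of $d$ differ by at least $2$.

For $x=(x_-,x_+)\in S$, define
\begin{align*}
\Phi_r(x)&:=\tfrac1{50}\big([\sigma(r)](50x_-),\ [\sigma'(r)](50x_+)\big),\\
\tau(x)&:=50x_--[K_0\#](50x_+),
\end{align*}
and let $\iota:=1/(100\beta)$. For $\mathbf r=r_1\cdots r_n$, put $\Phi_{\mathbf r}:=\Phi_{r_1}\circ\dots\circ\Phi_{r_n}$. Then
\[
\tau(\Phi_{\mathbf r}(x))=[\sigma(\mathbf r)](50x_-)-[K_0\#\sigma'(\mathbf r)](50x_+).
\]
By \eqref{eq:digits}, for every $x\in[-\iota,\iota]^2$,
\begin{equation}\label{eq:test}
\beta^{-k(\mathbf r)-1}\le|\tau(\Phi_{\mathbf r}(x))|\le\beta^{-k(\mathbf r)}.
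\end{equation}

We can now prove the main results. Let $G_M$ be the generator that Proposition \ref{prop:realize} computes from these data, and let $X_M$ be its limit space.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $X_M$ is Ahlfors regular and approximately self-similar by Lemma \ref{lem:selfsimilar}, and it is $2$-CLP by Proposition \ref{prop:CLP}. Proposition \ref{prop:known} gives $\dim_{\AR}(X_M)=2$ and the equivalence of (b) and (c).

We claim that every state $p_e$ is tame, has $\lambda(p_e)\ne0$, and has position
\[
x_e=\Phi_{\mathbf r}(x)\qquad\text{for some word }\mathbf r\text{ and some }x\in[-\iota,\iota]^2 .
\]
This is clear for $p_\varnothing=s$. Suppose it holds for $e$, and apply Proposition \ref{prop:realize} to $p_e/\lambda(p_e)$. The child $ea_r$ has position $\Phi_{r\mathbf r}(x)$. The child $ea_*$ is flat, and its value of $\lambda$ is non-zero by \eqref{eq:test}. All other children have position in $[-\iota,\iota]^2$. This proves the claim. In particular, $G_M$ is tame and $\nu(e)>0$ for all $e$.

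Tame states satisfy $\cE\asymp\lambda^2$. So Proposition \ref{prop:realize} gives
\[
\frac{\nu(ea)}{\nu(e)}\gtrsim1\quad\text{for }a\ne a_*,\qquad\text{and}\qquad\frac{\nu(ea_*)}{\nu(e)}\asymp\tau(x_e)^2 .
\]
Every word $\mathbf r=r_1\cdots r_n$ occurs, because the edge $a_{r_n}\cdots a_{r_1}$ has position $\Phi_{\mathbf r}(0)$. By \eqref{eq:test}, it follows that $\vartheta>0$ if and only if $k(\mathbf r)$ is bounded. Lemma \ref{lem:post} and Theorem \ref{thm:criterion} now show that (a) and (b) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:porous}]
We have just seen that $\nu(e)>0$ for every $e$. Hence Proposition \ref{prop:porous} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
The set of machines that halt on the blank tape is not decidable, and its complement is not recursively enumerable \cite{Sipser}. Together with Theorem \ref{thm:main}, this gives (1) and (2).

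For (3), let $M$ search through all proofs in ZFC and halt when it finds a contradiction. If ZFC is consistent, then $M$ does not halt, so $X_M$ does not attain its conformal dimension. Theorem \ref{thm:main} is provable in ZFC. A proof of non-attainment in ZFC would therefore prove the consistency of ZFC, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
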